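\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Rigidity of Uniform Rellich Estimates\\ in Periodic Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For elliptic operators with smooth periodic coefficients $A(x/\e)$ in any dimension $d\ge 2$,
we show that the Rellich estimate for waves, or for spectral clusters, cannot hold uniformly in $\e$
in any bounded $C^{1,1}$ domain unless the metric $A^{-1}$ is flat.
For individual eigenfunctions, the estimate is uniform in every Lipschitz domain if and only if $A$ is constant.
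The main step is to show that every non-flat periodic metric has a periodic reflected ray in some half-space.
\end{abstract}

\section{Introduction}

The purpose of this paper is to find out for which periodic media the classical bounds on normal derivatives of
eigenfunctions and waves can be uniform in the period. Let
\begin{equation}\label{operator}
\LL_\e=-\text{div}\big(A(x/\e)\nabla\big),\qquad 0<\e\le 1,
\end{equation}
act on scalar functions in $\R^d$, $d\ge 2$. Throughout the paper the matrix $A(y)$ is real, symmetric and $C^\infty$, with
\begin{equation}\label{ellipticity}
\kappa|\xi|^2\le A(y)\xi\cdot\xi\le\kappa^{-1}|\xi|^2\quad\text{ for } y,\xi\in\R^d,
\end{equation}
where $\kappa\in(0,1)$, and
\begin{equation}\label{periodicity}
A(y+z)=A(y)\quad\text{ for } y\in\R^d\text{ and } z\in\Z^d.
\end{equation}
We call $A$ \emph{flat} if the Riemannian metric $A(y)^{-1}dy\cdot dy$ has zero curvature.

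Let $\{\lambda_{\e,k}\}$ be the Dirichlet eigenvalues of $\LL_\e$ in a bounded domain $\Omega$, and $\{\phi_{\e,k}\}$
an orthonormal basis of eigenfunctions. If $A$ is constant and $\Omega$ is Lipschitz, the Rellich identity gives
\begin{equation}\label{rellich}
\int_{\partial\Omega}|\nabla\phi_{\e,k}|^2\,d\sigma\le C\lambda_{\e,k}.
\end{equation}
Kenig, Lin and Shen \cite{KLS} asked whether (\ref{rellich}) holds for periodic $A$, with $C$ independent of $\e$ and $k$.
Their upper bounds apply to spectral clusters, which is the form needed in control theory.
For $\lambda\ge1$, let $K(\e,\lambda)$ be the least constant $K\ge0$ such that
\begin{equation}\label{cluster}
\int_{\partial\Omega}|\nabla u|^2\,d\sigma\le K\lambda\int_\Omega|u|^2\,dx
\end{equation}
for all linear combinations $u$ of the $\phi_{\e,k}$ with $\sqrt{\lambda_{\e,k}}\in[\sqrt\lambda,\sqrt\lambda+1)$.
By \cite[Theorem 4.3]{KLS}, in a $C^{1,1}$ domain one has
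\begin{equation}\label{KLS}
K(\e,\lambda)\le C\big(1+\min\{\e\lambda,\e^{-1}\}\big).
\end{equation}
Our main result says that a uniform bound on $K$, in a single domain, forces the medium to be flat.

\begin{thm}\label{theorem-A}
Suppose that $A$ is not flat. Let $\Omega$ be any bounded $C^{1,1}$ domain in $\R^d$, $d\ge2$.
Then for every $M>0$ there exist $E>1$ and $\e_0>0$ such that
\begin{equation}\label{main-A}
\sup_{\e^{-2}\le\lambda\le E\e^{-2}}K(\e,\lambda)\ge M\quad\text{ for all } 0<\e<\e_0.
\end{equation}
\end{thm}

The question comes from J.-L. Lions' problem of uniform boundary controllability \cite{Lions}. Consider
\begin{equation}\label{wave}
(\partial_t^2+\LL_\e)u=0\ \text{ in }\Omega\times\R,\qquad u=0\ \text{ on }\partial\Omega\times\R,
\end{equation}
with conserved energy $\EE(u)=\frac12\int_\Omega\{|\partial_tu|^2+A(x/\e)\nabla u\cdot\nabla\bar u\}\,dx$.
The Hilbert Uniqueness Method rests on the pair of inequalities
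\begin{equation}\label{HUM}
c\,\EE(u)\le\int_0^T\!\!\int_{\partial\Omega}|\nabla u|^2\,d\sigma dt\le C\,\EE(u).
\end{equation}
The first is observability, and the second is known as hidden regularity.

\begin{cor}\label{corollary-B}
Let $\Omega$ be a bounded $C^{1,1}$ domain and $T>0$.

{\rm (i)} Suppose that $A$ is not flat and that $\e^2N_\e\to\infty$ as $\e\to0$.
Then the best constant $C$ in (\ref{HUM}), for solutions involving only eigenvalues $\lambda_{\e,k}\le N_\e$, tends to infinity as $\e\to0$.

{\rm (ii)} Suppose that $A=a(y)I$. Then $K(\e,\lambda)$ is bounded if and only if $a$ is constant.
Likewise, the second inequality in (\ref{HUM}) holds for all solutions, uniformly in $\e$, if and only if $a$ is constant.
\end{cor}

\begin{remark}
Nothing is assumed about trapped geodesics, spectral gaps or the size of the oscillation, and $A$ need not be generic.
In Theorem \ref{theorem-A} the word ``flat'' cannot be replaced by ``constant'' (see Remark \ref{remark-flat}).
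\end{remark}

Examples in which (\ref{HUM}) is not uniform were found by Avellaneda, Bardos and Rauch \cite{ABR},
and the case $d=1$ was analyzed by Castro and Zuazua \cite{Castro, CZ}.
For $d\ge2$ later work has aimed at positive results under a frequency cutoff.
Lin and Shen \cite{LS} proved (\ref{HUM}), for large $T$, when $N_\e\le\delta\e^{-1/2}$, and conjectured it for $N_\e\le\delta\e^{-2}$.
Geng, Wang and Wang \cite{GWW} reached $\delta\e^{-1}$, and Huang and Zhuge \cite{HZ} reached $\delta\e^{-4/3}$.
Corollary \ref{corollary-B} shows that the order $\e^{-2}$ cannot be exceeded for any non-flat medium, in any $C^{1,1}$ domain and any dimension $d\ge2$.
For non-oscillating coefficients we refer to \cite{HT, Xu}.

In a suitable domain, every non-flat medium attains the largest growth that (\ref{KLS}) allows.

\begin{thm}\label{theorem-C}
Suppose that $A$ is not flat. Then there exist a bounded convex $C^\infty$ domain, a constant $c>0$ and a sequence $\e_i\to0$ such that
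$$
\sup_{\lambda\ge\e_i^{-2}}K(\e_i,\lambda)\ge c\,\e_i^{-1}.
$$
\end{thm}

For individual eigenfunctions we settle the question in the class of Lipschitz domains:
(\ref{rellich}) is uniform in each such domain if and only if $A$ is constant.

\begin{thm}\label{theorem-D}
Suppose that $A$ is not constant, and let $\alpha>0$. Then there exist a bounded Lipschitz domain $\Omega$,
whose boundary is $C^\infty$ except at one point, a sequence $\e_i\to0$, and Dirichlet eigenfunctions $\phi_i$ of $\LL_{\e_i}$
with $\|\phi_i\|_{L^2(\Omega)}=1$ and eigenvalues $\lambda_i\approx\e_i^{-2-\alpha}$, such that
\begin{equation}\label{main-D}
\int_{\partial\Omega}|\nabla\phi_i|^2\,d\sigma\ge c\,\e_i^{-1}\lambda_i\approx\lambda_i^{1+\frac1{2+\alpha}}.
\end{equation}
\end{thm}

In particular, the exponent in the bound $C\lambda^{3/2}$ for Lipschitz domains \cite[Theorem 4.4]{KLS} is sharp for every nonconstant $A$.
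We do not decide whether (\ref{rellich}) fails for individual eigenfunctions in every smooth domain,
nor exactly which flat anisotropic media have $K$ bounded. The first inequality in (\ref{HUM}) is not studied here.

The idea behind Theorem \ref{theorem-A} is as follows. At the scale $\e$ the domain looks like a half-space $\{n\cdot y>s\}$,
and every $n$ and $s$ occur in the limit. The boundary integral in (\ref{HUM}) measures the momentum that the wall gives to the wave.
It therefore suffices to find one half-space in which a ray keeps bouncing along the wall forever.
In Section 2 we deduce from the theorem of Hopf \cite{Hopf} and Burago--Ivanov \cite{BI} that, for non-flat $A$,
the distance from $x$ to $x+z$ depends on $x$ for some $z\in\Z^d$.
Section 3 contains the main argument. If no half-space parallel to $z$ carried a periodic bouncing ray,
then short loops could be pushed to infinity in all directions $n\perp z$, continuously in $n$, while remaining short.
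For topological reasons they would sweep out all of $\R^d$, which is impossible.
We pass from rays to waves in Section 4, and to bounded domains in Section 5.
Theorem \ref{theorem-D} is proved independently in Section 6.

\section{A criterion for flatness}

Let $\rho(x,y)$ be the distance in $\R^d$ for the metric $A^{-1}$. It is invariant under $\Z^d$, and
$\kappa^{1/2}|x-y|\le\rho(x,y)\le\kappa^{-1/2}|x-y|$.
Lengths, speeds and geodesics always refer to this metric.
We use the theorem that \emph{a smooth Riemannian torus without conjugate points is flat} \cite{Hopf, BI}.
For $d=2$ the next statement goes back to Innami \cite{Innami}.
The proof below uses calibrated curves, as in weak KAM theory \cite{Fathi}.

\begin{thm}\label{theorem-flat}
Suppose that for each $z\in\Z^d$ the number $\ell(z)=\rho(x,x+z)$ is independent of $x$. Then $A$ is flat.
\end{thm}

\begin{proof}
The set $\mathcal B=\{p\in\R^d:\ p\cdot z\le\ell(z)\text{ for all }z\in\Z^d\}$ is a compact, convex, symmetric neighborhood of $0$.
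For $p\in\mathcal B$, let $\mathcal U_p$ be the set of real functions $u$ with
$$
|u(y)-u(x)|\le\rho(x,y)\quad\text{ and }\quad u(x+z)=u(x)+p\cdot z\ \text{ for }z\in\Z^d.
$$
It contains the function $\inf_z\{\rho(z,x)+p\cdot z\}$, which is finite because $p\in\mathcal B$.

We first show that
\begin{equation}\label{2.1}
\inf_{z\ne0}\{\ell(z)-p\cdot z\}=0\quad\text{ for }p\in\partial\mathcal B.
\end{equation}
Suppose that the infimum is $\delta>0$. Fix $u\in\mathcal U_p$ and put $D(x,y)=\rho(x,y)-u(y)+u(x)\ge0$.
This quantity is additive along minimizing geodesics. Let $r=\min(\delta/4,1/2)$.
By the pigeonhole principle, there is an integer $J$ such that any minimizing segment of length $J$ contains a point $x$,
and a later point $y$, with $\rho(x,y)\ge1$ and $\rho(y,x+w)\le r$ for some $w\in\Z^d$.
Then $w\neq0$ and $D(x,y)\ge D(x,x+w)-2r\ge\delta/2$. It follows that for $z\ne0$,
$$
\ell(z)-p\cdot z=D(0,z)\ge\max\Big\{\delta,\ \frac\delta2\Big\lfloor\frac{\ell(z)}J\Big\rfloor\Big\}\ge c|z|.
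$$
Hence $p$ is an interior point of $\mathcal B$. This proves (\ref{2.1}).

A curve $\gamma:\R\to\R^d$ which is $1$-Lipschitz for $\rho$ is said to be calibrated by $u\in\mathcal U_p$ if $t-u(\gamma(t))$ is constant.
Such a curve is a globally minimizing geodesic of unit speed, and in particular it is smooth.

Fix $x\in\R^d$ and $p\in\partial\mathcal B$. Let $\{z_i\}$ be a minimizing sequence in (\ref{2.1}).
Let $\gamma_i$ be a unit-speed minimizing segment from $x=\gamma_i(0)$ to $x+z_i$, extended to $\R$ by $\gamma_i(t+\ell(z_i))=\gamma_i(t)+z_i$.
For each $u\in\mathcal U_p$, the function $t-u(\gamma_i(t))$ is nondecreasing and gains $\ell(z_i)-p\cdot z_i$ over a period.
Since $\ell(z_i)\ge\kappa^{1/2}$, a subsequence of $\{\gamma_i\}$ converges locally uniformly to a curve $\gamma$, with $\gamma(0)=x$,
which is calibrated by every $u\in\mathcal U_p$.
Suppose that $\tilde\gamma(0)=x$ and that $\tilde\gamma$ is calibrated by some $u\in\mathcal U_p$.
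The curve equal to $\gamma$ for $t\le0$ and to $\tilde\gamma$ for $t\ge0$ is then calibrated, hence smooth.
Thus all these curves have the same velocity at $t=0$, which we denote by $v(p)$.

The map $v$ is continuous on $\partial\mathcal B$. Indeed, let $p_i\to p$ and $u_i\in\mathcal U_{p_i}$ with $u_i(x)=0$.
Along subsequences, the $u_i$ and their calibrated curves through $x$ converge to some $u\in\mathcal U_p$ and a curve calibrated by $u$.
So $v(p)$ is the only limit point of $v(p_i)$.
Replacing $u$ by $-u$ and reversing time gives $v(-p)=-v(p)$.
By Borsuk's theorem, an odd continuous map between spheres of equal dimension is onto.
Hence every geodesic through $x$ is globally minimizing.
As $x$ is arbitrary, there are no conjugate points, and $A$ is flat.
\end{proof}

\section{Periodic rays in a half-space}

A unit-speed geodesic $\gamma$ and its momentum $\xi=A(\gamma)^{-1}\dot\gamma$ satisfy
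\begin{equation}\label{geodesic}
\dot\gamma=A(\gamma)\xi,\qquad\dot\xi=-\tfrac12(\nabla A)(\gamma)\xi\cdot\xi,\qquad A(\gamma)\xi\cdot\xi=1.
\end{equation}
Let $\HH=\{y:\ n\cdot y>s\}$, where $|n|=1$. By a \emph{ray} in $\HH$ we mean a continuous curve in $\overline\HH$ that satisfies (\ref{geodesic})
outside a locally finite set of \emph{reflection times}, at each of which
$$
\gamma(t)\in\partial\HH\quad\text{ and }\quad\xi(t+)-\xi(t-)=\mu n\ \text{ for some }\mu>0.
$$
We call $\mu$ the impulse. Since $A\xi\cdot\xi=1$ on both sides, this is the usual law of reflection, and
\begin{equation}\label{normal}
n\cdot\dot\gamma(t\pm)=\pm\tfrac12\mu\,An\cdot n.
\end{equation}
A ray may also touch $\partial\HH$ tangentially. We call it \emph{transversal} if it meets $\partial\HH$ only at reflection times.
The goal of this section is the following.

\begin{thm}\label{theorem-ray}
Suppose that $A$ is not flat. Then there exist $z\in\Z^d\setminus\{0\}$, $\ell>0$, a half-space $\HH$ with $n\cdot z=0$,
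and a ray $\gamma:\R\to\overline\HH$ with at least one reflection, such that $\gamma(t+\ell)=\gamma(t)+z$.
\end{thm}

Variational methods for reflected orbits with a bounded number of bounces were developed for compact domains in \cite{BG, AM, Irie}.
In our problem the wall is itself one of the unknowns.

By Theorem \ref{theorem-flat} we may fix $z$ such that $F(x)=\rho(x,x+z)$ is not constant.
Let $\mathcal C$ be the set of $C^1$ curves of constant speed with $\gamma(t+1)=\gamma(t)+z$, endowed with the $C^1$ topology.
Write $L(\gamma)$ for the length of one period. The minimum of $L$ on $\mathcal C$ is $\min F$; it is attained by a shortest closed geodesic of the torus in the class $z$.

Fix a number
\begin{equation}\label{ell}
\ell\in(\min F,\max F)\ \text{ which is not the length of a geodesic in }\mathcal C.
\end{equation}
This is possible by Sard's theorem. Indeed, if $q$ is large, each geodesic in $\mathcal C$ with $L\le\max F$ gives a critical value $L^2/q$ of
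$\sum_{i=1}^q\rho(x_i,x_{i+1})^2$, where $x_{q+1}=x_1+z$. This function is smooth on the open set where consecutive points are closer than the injectivity radius.

Let $Z:\R\to\R^d$ be $1$-periodic and $C^1$, with norm $\|Z\|=\|Z\|_\infty+\|\dot Z\|_\infty$. The first variation of length at $\gamma\in\mathcal C$ is
$$
L'(\gamma)Z=\int_0^1\big(\xi\cdot\dot Z+f\cdot Z\big)\,dt,\quad\text{ where }
\xi=\frac{A(\gamma)^{-1}\dot\gamma}{L(\gamma)},\ \ f=-\frac{L(\gamma)}2(\nabla A)(\gamma)\xi\cdot\xi.
$$
If $L(\gamma)\le\ell$, then $|\dot\gamma|$ is bounded above and below. Hence there are $C_0,\tau_0>0$ such that,
for $\|Z\|\le1$ and $0\le\tau\le\tau_0$, the velocity of $\gamma+\tau Z$ does not vanish and
\begin{equation}\label{taylor}
|L'(\gamma)Z|\le C_0,\qquad L(\gamma+\tau Z)\le L(\gamma)+\tau L'(\gamma)Z+C_0\tau^2.
\end{equation}
Finally, put $m=2^d$ and
$$
S=\{n:\ |n|=1,\ n\cdot z=0\},\qquad h_n(\gamma)=\min_t\,n\cdot\gamma(t)\ \text{ for }n\in S.
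$$

\begin{lemma}\label{lemma-3.2}
Suppose that there is no ray as in Theorem \ref{theorem-ray} with these $z$ and $\ell$. Then there exists $\eta\in(0,1)$ with the following property.
Let $n\in S$, $\gamma\in\mathcal C$ and $t_1,\dots,t_m\in[0,1)$ satisfy
$$
\ell-\eta\le L(\gamma)\le\ell\quad\text{ and }\quad n\cdot\gamma(t_j)\le h_n(\gamma)+\eta\ \text{ for all }j.
$$
Then there is $Z$ with $\|Z\|\le1$ such that $L'(\gamma)Z<-\eta$ and $n\cdot Z(t_j)<-\eta$ for all $j$.
\end{lemma}

\begin{proof}
Suppose that the property fails for a small $\eta$, with data $n$, $\gamma$, $t_j$. The image of the unit ball under
$Z\mapsto(L'(\gamma)Z,n\cdot Z(t_1),\dots,n\cdot Z(t_m))$ is convex, symmetric, and disjoint from $(-\infty,-\eta)^{m+1}$.
A separating hyperplane gives $\theta_0,\dots,\theta_m\ge0$, with sum $1$, such that
$$
\Big|\theta_0L'(\gamma)Z+\sum_{j=1}^m\theta_j\,n\cdot Z(t_j)\Big|\le\eta\|Z\|\quad\text{ for all }Z.
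$$
The choice $Z=n$ yields $1-\theta_0\le\eta+C_0\theta_0$, so $\theta_0\ge c>0$. With $\mu_j=\theta_j/\theta_0\in[0,C]$ we obtain
\begin{equation}\label{3.2-1}
\Big|\int_0^1\big(\xi\cdot\dot Z+f\cdot Z\big)\,dt+\sum_{j=1}^m\mu_j\,n\cdot Z(t_j)\Big|\le C\eta\|Z\|.
\end{equation}
Let $G(t)=\int_0^tf+\sum_{t_j<t}\mu_jn$. If $Z(0)=0$, integration by parts turns (\ref{3.2-1}) into
$|\int_0^1(\xi-G)\cdot\dot Z\,dt|\le C\eta\|\dot Z\|_\infty$.
Here $\dot Z$ is an arbitrary continuous periodic function of mean zero. Therefore
\begin{equation}\label{3.2-2}
\|\xi-G-b\|_{L^1(0,1)}\le C\eta,\quad\text{ where }b=\int_0^1(\xi-G)\,dt.
\end{equation}

Now suppose that this happens along a sequence $\eta\to0$. After lattice translations we may assume that $\gamma(0)\in[0,1)^d$.
The functions $G+b$ are bounded in $BV(0,1)$. By (\ref{3.2-2}) we may pass to a subsequence along which
$\xi$ converges in $L^1$ and a.e., $\gamma$ converges uniformly, and $n$, $t_j$, $\mu_j$ converge.
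Denote the limits by the same letters. By (\ref{3.2-1}) and dominated convergence,
$$
\dot\gamma=\ell A(\gamma)\xi,\qquad A(\gamma)\xi\cdot\xi=1,\qquad
\dot\xi=-\frac\ell2(\nabla A)(\gamma)\xi\cdot\xi+\sum_{j=1}^m\mu_jn\,\delta_{t_j}\ \text{ on }\R/\Z.
$$
Moreover, $n\cdot\gamma(t_j)=h_n(\gamma)$ for all $j$. Thus $t\mapsto\gamma(t/\ell)$ is a ray in $\{n\cdot y>h_n(\gamma)\}$.
By (\ref{ell}) some $\mu_j$ is positive. This contradicts the hypothesis.
\end{proof}

By a \emph{family} we mean a continuous map $n\mapsto\gamma_n$ from $S$ to $\{\gamma\in\mathcal C:\ L(\gamma)\le\ell\}$.

\begin{lemma}\label{lemma-3.3}
Under the hypothesis of Lemma \ref{lemma-3.2} there exists $c>0$ with the following property.
Every family $\{\gamma_n\}$ can be deformed continuously, through curves with $\gamma(t+1)=\gamma(t)+z$ and $L(\gamma)\le\ell$,
to a family $\{\tilde\gamma_n\}$ such that
$$
h_n(\tilde\gamma_n)\le h_n(\gamma_n)-c\quad\text{ for all }n\in S.
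$$
\end{lemma}

\begin{proof}
Fix $0<\tau\le\min(\tau_0,1)$ with $2C_0\tau\le\eta$, and let $c=\tau\eta/2$.
Cover $S$ by the closed cubes $Q$ of a grid in $\R^d$. If the grid is fine enough, for each $Q$ there is $t_Q\in[0,1)$ such that
\begin{equation}\label{3.3-1}
n\cdot\gamma_n(t_Q)\le h_n(\gamma_n)+c\quad\text{ for all }n\in Q\cap S.
\end{equation}
Call $Z$ admissible for $n$ if $\|Z\|\le1$ and
\begin{equation}\label{3.3-2}
L(\gamma_n)+\tau L'(\gamma_n)Z+C_0\tau^2<\ell,\qquad n\cdot Z(t_Q)<-\eta\ \text{ for all }Q\ni n.
\end{equation}
Each $n$ has an admissible $Z$. If $L(\gamma_n)\ge\ell-\eta$, this follows from Lemma \ref{lemma-3.2}, since $n$ lies in at most $m$ cubes.
Otherwise we may take $Z=-n$.

The set of admissible $Z$ is convex. If $Z$ is admissible for $n$, then it is admissible for all $n'$ near $n$,
because every cube containing such an $n'$ also contains $n$.
A partition of unity therefore gives admissible fields $Z_n$ depending continuously on $n$.

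The right side of the second inequality in (\ref{taylor}) is convex in $\tau$. Hence (\ref{3.3-2}) implies $L(\gamma_n+rZ_n)\le\ell$ for $0\le r\le\tau$.
Evaluating at $t_Q$ for some $Q\ni n$, and using (\ref{3.3-1}), we get
$$
h_n(\gamma_n+\tau Z_n)\le h_n(\gamma_n)+c-\tau\eta=h_n(\gamma_n)-c.
$$
Let $\tilde\gamma_n$ be the constant-speed reparametrization of $\gamma_n+\tau Z_n$ that fixes $t=0$.
It depends continuously on $n$ in $C^1$, since the velocity does not vanish.
Linear interpolation between the two parameters completes the deformation without changing lengths.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem-ray}]
Suppose that no such ray exists. Choose $x_*$ with $F(x_*)>\ell$.
No curve with $\gamma(t+1)=\gamma(t)+z$ and $L(\gamma)\le\ell$ passes through $x_*$.

Start with a family that is independent of $n$, and apply Lemma \ref{lemma-3.3} repeatedly.
The oscillation of $n\cdot\gamma_n$ is at most $C\ell$. After finitely many steps we thus reach a family with
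$$
n\cdot(\gamma_n(t)-x_*)<0\quad\text{ for all }n\in S\text{ and }t\in\R.
$$
This inequality persists under the linear homotopy from $\gamma_n(t)$ to $x_*-n+tz$.
Parametrize the whole deformation by $r\in[0,1]$, and let $\Gamma(rn,\cdot)$ be the curve with index $n$ at stage $r$.
For $w\in z^\perp$ with $|w|\ge1$, put $\Gamma(w,t)=x_*-w+tz$.

Then $\Gamma:z^\perp\times\R\to\R^d$ is continuous and omits $x_*$.
Its difference from the affine isomorphism $(w,t)\mapsto x_*-w+tz$ is periodic in $t$ and vanishes for $|w|\ge1$, so it is bounded.
By Brouwer's fixed point theorem, $\Gamma$ is onto. This is a contradiction.
\end{proof}

The ray just found may graze the wall, even to infinite order. The next lemma shows that this does no harm.
Velocities and momenta are taken to be right-continuous.

\begin{lemma}\label{lemma-3.4}
Let $\gamma:\R\to\overline\HH$ be a ray with $\gamma(0)\in\HH$, and let $T>0$. Then there are transversal rays $\gamma_i$ on $[0,T]$ such that
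$(\gamma_i(t),\xi_i(t))\to(\gamma(t),\xi(t))$ for each $t\in[0,T]$ that is not a reflection time of $\gamma$.
\end{lemma}

\begin{proof}
On a compact smooth Riemannian manifold with boundary, almost every unit vector generates a billiard trajectory
that is never tangent to the boundary and has finitely many reflections in finite time \cite[Section 1.3]{SV}.
Apply this to a smooth bounded domain that agrees with $\HH$ in a large ball.
We obtain transversal rays $\gamma_i$ on $[0,T]$ whose initial data converge to those of $\gamma$.

By (\ref{normal}) and the implicit function theorem, the convergence propagates across each reflection of $\gamma$.
It remains to propagate it along a short closed interval $[a,b]$ that contains no reflection time of $\gamma$.
The function $h(t)=n\cdot\gamma(t)-s$ is smooth and nonnegative near $[a,b]$. Hence $|\dot h|\le C\sqrt h$ on $[a,b]$.

Let $x(t)$ be a transversal ray, put $\delta(t)=|x-\gamma|+|\dot x-\dot\gamma|$, and suppose that $\delta(a)\le\eta\le1$.
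Let $I(t)$ be the sum of the impulses of $x$ in $(a,t]$. At a reflection, $\dot x$ jumps by $\mu An$.
The geodesic equation and Gronwall's inequality give
\begin{equation}\label{3.4-1}
\delta(t)\le C(\eta+I(t)).
\end{equation}
Thus $w=n\cdot(x-\gamma)$ satisfies
$$
\dot w(t)\ge-\eta+\kappa I(t)-C(t-a)(\eta+I(t))\ge\frac\kappa2I(t)-2\eta,
$$
provided that $b-a\le1$ is small, depending only on $A$. In particular $w\ge-3\eta$.

If $x$ has a reflection at time $t\in(a,b]$ with impulse $\mu$, then $h(t)=-w(t)\le3\eta$, and so $|\dot h(t)|\le C\sqrt\eta$. By (\ref{normal}),
$$
-\frac\kappa2\mu\ge n\cdot\dot x(t-)=\dot h(t)+\dot w(t-)\ge\frac\kappa2I(t-)-C\sqrt\eta.
$$
Hence $I(t)=I(t-)+\mu\le C\sqrt\eta$. It follows from (\ref{3.4-1}) that $\delta\le C\sqrt\eta$ on $[a,b]$, as required.
\end{proof}

\section{Waves in a half-space}

In this section we consider complex solutions of
\begin{equation}\label{half-wave}
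(\partial_t^2+\LL_1)v=0\ \text{ in }\HH\times\R,\qquad v=0\ \text{ on }\partial\HH\times\R,
\end{equation}
with initial data in $C_0^\infty(\HH)$. They are smooth up to the boundary and propagate at finite speed.
Write $\partial_n=n\cdot\nabla$, and define the normal momentum by
$$
P(v,t)=-\text{Re}\int_\HH\partial_t\bar v\,\partial_nv\,dy.
$$
Multiplying the equation by $\partial_n\bar v$ and integrating by parts gives the Rellich identity
\begin{equation}\label{momentum}
\frac d{dt}P(v,t)=\frac12\int_{\partial\HH}(An\cdot n)|\nabla v|^2\,d\sigma-\frac12\int_\HH(\partial_nA)\nabla v\cdot\nabla\bar v\,dy.
\end{equation}
The last term is bounded in absolute value by $C_1\EE(v)$, where $C_1$ depends only on $A$.

We use reflected Gaussian beams (see \cite{Ralston}, and also \cite{MZ}).
Let $\gamma$ be a transversal ray on $[0,T]$ with endpoints in $\HH$. Then there are solutions $v_k$ of (\ref{half-wave}),
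with initial data supported in any given neighborhood of $\gamma(0)$, such that at each time $t\in[0,T]$ with $\gamma(t)\in\HH$,
$$
(v_k,\partial_tv_k)=k^{d/4}a_te^{ik\varphi_t}\,(k^{-1},-i)+o(1)\quad\text{ in }H^1\times L^2,\text{ as }k\to\infty.
$$
Here $a_t\in C_0^\infty(\HH)$ and $a_t(\gamma(t))\ne0$. The phase $\varphi_t$ is smooth, $\varphi_t(\gamma(t))=0$, $\nabla\varphi_t(\gamma(t))=\xi(t)$,
and $\text{Im}\,\varphi_t\ge c|y-\gamma(t)|^2$ on the support of $a_t$.
Normalize $v_k$ so that $\EE(v_k)=1$. It follows that the initial data tend to zero in $L^2(\R^d)\times H^{-1}(\R^d)$, and that
\begin{equation}\label{beam}
P(v_k,t)\to n\cdot\xi(t)\quad\text{ whenever }\gamma(t)\in\HH.
\end{equation}

\begin{thm}\label{theorem-half}
Suppose that $A$ is not flat. Then there exist a half-space $\HH$, a closed ball $B\subset\HH$, and $\ell,c_0>0$ with the following property.
For every integer $N\ge1$ and every $\delta>0$, there is a solution $v$ of (\ref{half-wave}), with smooth initial data $(f,g)$ supported in $B$, such that
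$$
\EE(v)=1,\qquad\|f\|_{L^2}^2+\|g\|_{H^{-1}(\R^d)}^2\le\delta,\qquad\int_0^{N\ell}\!\!\int_{\partial\HH}|\nabla v|^2\,d\sigma dt\ge c_0N.
$$
\end{thm}

\begin{proof}
Let $\gamma$ be the ray of Theorem \ref{theorem-ray}. After a shift of time, $\gamma(0)\in\HH$ and there is a reflection at some $t_*\in(0,\ell)$, with impulse $\mu$.
Let $B$ be a small ball centered at $\gamma(0)$.
Fix $r>0$ so small that $t_*\pm r\in(0,\ell)$, $\gamma(t_*\pm r)\in\HH$, $2rC_1\le\mu/4$, and
$$
n\cdot\xi(t_j+r)-n\cdot\xi(t_j-r)>\mu/2,\quad\text{ where }t_j=t_*+j\ell.
$$
By periodicity, $r$ does not depend on $j$. By Lemma \ref{lemma-3.4} there is a transversal ray on $[0,N\ell]$ which starts in the interior of $B$,
lies in $\HH$ at the times $t_j\pm r$ and $N\ell$, and satisfies the same inequalities for $0\le j<N$.
Let $v_k$ be the corresponding beams. For large $k$, (\ref{beam}) and (\ref{momentum}) give
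$$
\frac1{2\kappa}\int_{t_j-r}^{t_j+r}\!\!\int_{\partial\HH}|\nabla v_k|^2\,d\sigma dt\ge P(v_k,t_j+r)-P(v_k,t_j-r)-2rC_1\ge\frac\mu4
$$
for $0\le j<N$. Summing in $j$ proves the theorem, with $c_0=\kappa\mu/2$.
\end{proof}

\section{Normal derivatives of spectral clusters}

In this section $\Omega$ is a bounded $C^{1,1}$ domain. We prove Theorems \ref{theorem-A} and \ref{theorem-C} and Corollary \ref{corollary-B}.
The first lemma is the standard link between clusters and waves (cf. \cite{Miller, HZ}).

\begin{lemma}\label{lemma-5.1}
Let $a\ge1$. Suppose that $u$ solves (\ref{wave}) and involves only eigenvalues with $a+1\le\sqrt{\lambda_{\e,k}}\le b$. Then, with an absolute constant $C$,
$$
\int_0^1\!\!\int_{\partial\Omega}|\nabla u|^2\,d\sigma dt\le C\,\EE(u)\sup_{a^2\le\lambda\le b^2}K(\e,\lambda).
$$
\end{lemma}

\begin{proof}
Put $\omega_k=\sqrt{\lambda_{\e,k}}$ and write $u=u_++u_-$, where $u_\pm=\sum c_k^\pm e^{\pm i\omega_kt}\phi_{\e,k}$.
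Then $\EE(u)=\sum\omega_k^2(|c_k^+|^2+|c_k^-|^2)$. The function $\chi(t)=\int_{-1}^0e^{i\tau t}d\tau$ satisfies $|\chi|\ge1/2$ on $[0,1]$, and
$$
\chi(t)u_+(t)=\int_a^be^{i\tau t}\sum_{\omega_k\in[\tau,\tau+1)}c_k^+\phi_{\e,k}\,d\tau.
$$
By Plancherel's theorem and (\ref{cluster}),
$$
\int_\R|\chi|^2\int_{\partial\Omega}|\nabla u_+|^2\,d\sigma dt\le2\pi\sup_{a^2\le\lambda\le b^2}K(\e,\lambda)\sum_k\omega_k^2|c_k^+|^2.
$$
The same bound for $u_-$ follows by reversing time.
\end{proof}

Let $D=\e^{-1}\Omega-z$, where $z\in\Z^d$. If $v$ solves the Dirichlet wave equation for $\LL_1$ in $D$,
then $u(x,t)=v(x/\e-z,t/\e)$ solves (\ref{wave}), and
\begin{equation}\label{scaling}
\frac1{\EE(u)}\int_0^{\e T}\!\!\int_{\partial\Omega}|\nabla u|^2\,d\sigma dt=\frac1{\EE(v)}\int_0^T\!\!\int_{\partial D}|\nabla v|^2\,d\sigma dt.
\end{equation}
We also have the classical estimate \cite{Lions}
\begin{equation}\label{hidden}
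\int_0^T\!\!\int_{\partial D}|\nabla v|^2\,d\sigma dt\le C(1+T)\EE(v),
\end{equation}
where $C$ depends only on $A$ and $\Omega$. It is obtained with the multiplier $h(\e(y+z))\cdot\nabla\bar v$,
where $h\in C_0^1(\R^d;\R^d)$ has positive normal component on $\partial\Omega$.

In the next two lemmas $A$ is not flat, and $\HH$, $B$, $\ell$, $c_0$ are as in Theorem \ref{theorem-half}.

\begin{lemma}\label{lemma-5.2}
For each integer $N\ge8/c_0$ there exist $E>4$ and a solution $v$ as in Theorem \ref{theorem-half} with the following property.
Suppose that $B\subset D=\e^{-1}\Omega-z$, and that the solution $v_D$ in $D$ with the same initial data as $v$ satisfies
\begin{equation}\label{5.2-1}
\int_0^{N\ell}\!\!\int_{\partial D}|\nabla v_D|^2\,d\sigma dt\ge c_0N/2.
\end{equation}
Then (\ref{wave}) has a solution $u\ne0$, involving only eigenvalues in $[4\e^{-2},E\e^{-2}]$, such that
\begin{equation}\label{5.2-2}
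\int_0^{\e N\ell}\!\!\int_{\partial\Omega}|\nabla u|^2\,d\sigma dt\ge\frac{c_0N}8\,\EE(u).
\end{equation}
\end{lemma}

\begin{proof}
Write $v_D=v'+v''$, where $v'$ is the part with eigenvalues of $\LL_1$ in $[4,E]$. By the spectral theorem,
$$
\EE(v'')\le C\big\{\|f\|_{L^2}^2+\|g\|_{H^{-1}(\R^d)}^2\big\}+CE^{-1}\big\{\|f\|_{H^2}^2+\|g\|_{H^1}^2\big\},
$$
with $C$ independent of $D$. First take $\delta$ small in Theorem \ref{theorem-half}, and then take $E$ large.
By (\ref{hidden}) we can arrange that $\int_0^{N\ell}\!\int_{\partial D}|\nabla v''|^2\le1$ for every $D$. Then $\EE(v')\le1$ and
$$
\int_0^{N\ell}\!\!\int_{\partial D}|\nabla v'|^2\,d\sigma dt\ge\frac{c_0N}4-1\ge\frac{c_0N}8.
$$
Now apply (\ref{scaling}) to $v'$.
\end{proof}

Let $y'$ denote the orthogonal projection of $y$ onto $n^\perp$.

\begin{lemma}\label{lemma-5.3}
There exist $z_\e\in\Z^d$ such that $D_\e=\e^{-1}\Omega-z_\e$ converges to $\HH$ in the following sense.
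For each $R$ and all small $\e$, the set $D_\e$ agrees in $B(0,R)$ with $\{n\cdot y>s+\psi_\e(y')\}$,
where $\|\psi_\e\|_{C^{1,1}(|y'|<R)}\to0$ as $\e\to0$.
\end{lemma}

\begin{proof}
At any point $x_0$ where $n\cdot x$ attains its minimum on $\overline\Omega$, the inward normal is $n$.

Suppose first that the group $n\cdot\Z^d$ is dense in $\R$. Choose a lattice point within distance $\sqrt d$ of $x_0/\e$,
and correct it by a lattice vector whose length is allowed to grow slowly as $\e\to0$.
In this way we obtain $z_\e$ such that $q_\e=x_0/\e-z_\e$ satisfies $n\cdot q_\e\to s$ and $|q_\e|\le C\e^{-1/3}$.
The boundary of $D_\e$ passes through $q_\e$ with inward normal $n$, and its curvatures are $O(\e)$. This gives the claim.

Otherwise $n\cdot\Z^d=a\Z$ for some $a>0$, and $\Z^d\cap n^\perp$ has rank $d-1$.
Every hyperplane $\{n\cdot x=\text{const}\}$ slightly above $x_0$ meets $\partial\Omega$. So we may choose $x_\e\in\partial\Omega$ with
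$$
n\cdot x_\e\le n\cdot x_0+a\e\quad\text{ and }\quad n\cdot x_\e/\e\in s+a\Z.
$$
All limit points of $x_\e$ minimize $n\cdot x$, and hence the inward normal at $x_\e$ tends to $n$.
Choose $z_\e$ so that $q_\e=x_\e/\e-z_\e$ is bounded and $n\cdot q_\e=s$. The claim follows as before.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem-A}]
Fix a large $N$, and take $v$ and $E$ from Lemma \ref{lemma-5.2}. Let $v_\e$ be the solution in $D_\e$ with the same initial data as $v$.
For $0\le t\le N\ell$ these functions are supported in a fixed ball.
Conservation of energy for $v_\e$ and $\partial_tv_\e$ bounds $\nabla v_\e$, $\nabla\partial_tv_\e$ and $\partial_t^2v_\e=-\LL_1v_\e$ in $L^2$, uniformly in $\e$.
By the boundary $H^2$ estimate, the functions $v_\e(y+\psi_\e(y')n,t)$ are therefore bounded in $H^2(\HH\times(0,N\ell))$.
Any weak limit solves (\ref{half-wave}) with the data of $v$, and so equals $v$. By the compactness of the trace map,
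$$
\int_0^{N\ell}\!\!\int_{\partial D_\e}|\nabla v_\e|^2\,d\sigma dt\to\int_0^{N\ell}\!\!\int_{\partial\HH}|\nabla v|^2\,d\sigma dt\ge c_0N.
$$
Thus (\ref{5.2-1}), and hence (\ref{5.2-2}), holds for all small $\e$.
When also $\e N\ell\le1$, Lemma \ref{lemma-5.1} with $a=\e^{-1}$ and $b=\sqrt E\,\e^{-1}$ shows that the supremum in (\ref{main-A}) is at least $cN$.
Since $c>0$ is independent of $N$, the proof is complete.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{corollary-B}]
For each fixed large $N$ and all small $\e$, we have just obtained (\ref{5.2-2}). We also have $\e N\ell\le T$ and $E\e^{-2}\le N_\e$ for small $\e$. This gives (i).

Let $A=aI$. If either bound in (ii) is uniform, then $a^{-1}|dy|^2$ is flat, by Theorem \ref{theorem-A} or by (i).
The vanishing of its scalar curvature means that $\Delta\log a=0$ if $d=2$, and that $\Delta a^{-(d-2)/4}=0$ if $d\ge3$.
By periodicity $a$ is constant. Conversely, if $a$ is constant, then $\LL_\e=\LL_1$, and both bounds follow from (\ref{KLS}) and (\ref{hidden}) with $\e=1$.
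\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem-C}]
Choose $z_0\in\Z^d$ with $n\cdot z_0>0$. Let $\Omega$ be a bounded convex $C^\infty$ domain that agrees with $\{n\cdot x>n\cdot z_0\}$ in $B(z_0,1)$.
For large $i$ put $\e_i^{-1}=i+s/(n\cdot z_0)$. Then $D=\e_i^{-1}\Omega-iz_0$ agrees with $\HH$ in $B(0,1/(2\e_i))$.

Let $N=\lfloor c/\e_i\rfloor$, with $c>0$ small. Then $\e_iN\ell\le1$, and by finite speed of propagation,
the solutions $v$ and $v_D$ of Lemma \ref{lemma-5.2} coincide for $0\le t\le N\ell$.
Hence (\ref{5.2-2}) holds, and Lemma \ref{lemma-5.1} finishes the proof.
\end{proof}

\begin{remark}\label{remark-flat}
There are nonconstant flat $A$ for which $K$ is bounded in every $C^{1,1}$ domain. Let
$$
\Psi(y)=y+(4\pi)^{-1}\sin(2\pi y_2)\,e_1\quad\text{ and }\quad A=(D\Psi)^{-1}(D\Psi)^{-T}.
$$
The change of variables $X=\e\Psi(x/\e)$ preserves volume and transforms $\LL_\e$ into $-\Delta$.
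It moves points by $O(\e)$, and sends the unit normal $\nu$ of $\partial\Omega$ to a positive multiple of $(D\Psi)^{-T}\nu$, where $|(D\Psi)^{-T}-I|\le1/2$.
For small $\e$, a fixed $C^1$ field $h$ with $|h-\nu|\le1/8$ on $\partial\Omega$ is therefore uniformly transversal to the boundary of the image domain.
The Rellich identities for $\Delta$ with this field give (\ref{cluster}) and the second inequality in (\ref{HUM}), with constants independent of $\e$.
\end{remark}

\section{Normal derivatives of Dirichlet eigenfunctions}

In this section we prove Theorem \ref{theorem-D}, assuming only that $A$ is not constant.
We trap a beam in a small pit of the boundary, whose walls follow the phase fronts of the beam, as in an optical resonator \cite{BB}.
To pass from quasimodes to eigenfunctions we move the walls and compare the speeds of eigenvalues.
The use of Hadamard's formula together with quasimodes is inspired by Hassell's work \cite{Hassell}.

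\begin{lemma}\label{lemma-6.1}
There exist a unit vector $e$, parallel to a vector of $\Z^d$, and a unit-speed geodesic $\gamma:[-r,r]\to\R^d$, such that
$$
e\cdot\xi(-r)>0>e\cdot\xi(r)
$$
and the orthogonal projection of $\gamma$ onto $e^\perp$ is an embedding.
\end{lemma}

\begin{proof}
We claim that $(e\cdot\nabla)A(y)\xi\cdot\xi\ne0$ for some $y$ and some $e\perp\xi$.
If not, then $A(y)\xi\cdot\xi$ depends on $y$ only through $\xi\cdot y$.
When the coordinates of $\xi$ are rationally independent, this function of one variable has the dense group of periods $\xi\cdot\Z^d$, so it is constant.
Such $\xi$ are dense, and $A$ would be constant.

After a small rotation of $e$ and $\xi$, we may assume that $e$ is parallel to a lattice vector.
Changing the sign of $e$ and normalizing, we get $(e\cdot\nabla)A(y)\xi\cdot\xi>0$ and $A(y)\xi\cdot\xi=1$.
Let $\gamma$ be the geodesic with data $(y,\xi)$ at $t=0$. By (\ref{geodesic}), $e\cdot\xi(t)$ vanishes at $t=0$ and has negative derivative there.
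Also $\xi(0)\in e^\perp$ and $\xi(0)\cdot\dot\gamma(0)=1$. Any small $r$ will therefore do.
\end{proof}

From now on we write $y=(y',y_d)$, where $y_d=e\cdot y$ and $y'\in e^\perp$.

\begin{lemma}\label{lemma-6.2}
For each $J\ge1$ there exist $R,C>0$ such that the following holds for all large $k_0$.
There are functions $\psi_k\in C_0^\infty(\{|y'|<R\})$, depending smoothly on $k\in[k_0,k_0+1]$, with
\begin{equation}\label{6.2-1}
|\psi_k|<R,\qquad\|\psi_k\|_{C^1}\le C,\qquad\|\partial_k\psi_k\|_{C^1}\le C/k_0.
\end{equation}
There are also functions $w_k\in C_0^\infty(B(0,R))$ that vanish on the graph of $\psi_k$ and satisfy, in $U_k=\{y_d>\psi_k(y')\}$,
\begin{equation}\label{6.2-2}
\|(\LL_1-k^2)w_k\|_{L^2(U_k)}\le Ck_0^{-J},\qquad\|w_k\|_{L^2(U_k)}=1.
\end{equation}
\end{lemma}

\begin{proof}
Extend $\gamma$ slightly beyond $\pm r$. In a thin, simply connected neighborhood of $\gamma([-r,r])$,
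the Gaussian beam construction \cite{BB, Ralston} gives
$$
W_k=e^{ik\varphi}\sum_{j=0}^{J'}k^{-j}a_j\quad\text{ with }\quad|(\LL_1-k^2)W_k|\le Ck^{-J-d}\ \text{ for }k\ge1.
$$
Here $\varphi$ and $a_j$ are smooth and independent of $k$, $a_0$ has no zeros,
$\varphi(\gamma(t))=t$, $\nabla\varphi(\gamma(t))=\xi(t)$, and $\text{Im}\,\varphi\ge c\,\text{dist}(\cdot,\gamma)^2$.
Put $\theta=\text{Re}\,\varphi$. For large $k$ we have $\text{Re}\,W_k=|W_k|\cos(k\theta+\beta)$, where $\beta$ is smooth in $(y,1/k)$ up to $1/k=0$.

By Lemma \ref{lemma-6.1}, near $P_\pm=\gamma(\pm r)$ the surface $\{\theta=\pm r\}$ is a graph $y_d=\psi^\pm(y')$.
Near $P_\pm$, the point $\gamma(t)$ lies strictly above this graph for $|t|<r$, and strictly below it for $|t|>r$.
Choose $b\in\pi(\Z+\frac12)$ with $|b-k_0r|\le\pi$. Then $\text{Re}\,W_k$ vanishes on the surfaces $\{\theta+\beta/k=\pm b/k\}$.
By the implicit function theorem, over fixed neighborhoods of $P'_\pm$ these are graphs of functions $\psi_k^\pm$ with
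$$
\|\psi_k^\pm-\psi^\pm\|_{C^1}+\|\partial_k\psi_k^\pm\|_{C^1}\le C/k_0\quad\text{ for }k\in[k_0,k_0+1].
$$

Take cutoffs $0\le\chi_\pm\le1$, equal to $1$ near $P'_\pm$, with small disjoint supports.
Take $\psi_*\in C_0^\infty(e^\perp)$ whose graph lies strictly below $\gamma([-r,r])$. Define
$$
\psi_k=\chi_+\psi_k^++\chi_-\psi_k^-+(1-\chi_+-\chi_-)\psi_*,
$$
and define $\psi$ in the same way from $\psi^\pm$. Then (\ref{6.2-1}) holds, and $\gamma(t)$ lies strictly above the graph of $\psi$ for all $|t|<r$.

Let $\zeta$ be a cutoff equal to $1$ near $\gamma([-r,r])$. If its support is thin enough, it meets the graph of $\psi$
only over the interiors of the sets $\{\chi_\pm=1\}$.
Moreover, the compact set $\text{supp}\,\nabla\zeta\cap\{y_d\ge\psi\}$ misses the extended geodesic, so $\text{Im}\,\varphi\ge c>0$ on it.
Both facts remain true with $\psi_k$ in place of $\psi$ when $k_0$ is large.
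Hence $\zeta\,\text{Re}\,W_k$ vanishes on $\partial U_k$, and $(\LL_1-k^2)(\zeta\,\text{Re}\,W_k)=O(k^{-J-d})$ in $U_k$.
Finally, $|\text{Re}\,W_k|\ge c$ on a ball of radius $c/k$ near $\gamma(0)$. Normalizing in $L^2(U_k)$ gives (\ref{6.2-2}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem-D}]
Fix $J>d+2d/\alpha$, and take $R$ from Lemma \ref{lemma-6.2}. Choose $z_0\in\Z^d\cap e^\perp$ with $|z_0|\ge12R$, and let $\e_i=2^{-i}$.
The balls $B_i=B(\e_iz_0,3R\e_i)$ are disjoint.

Start with a bounded smooth domain that agrees with $\{x_d>0\}$ in $B(0,1)$.
For each large $i$ apply Lemma \ref{lemma-6.2} with $k_0=\e_i^{-\alpha/2}$, pick a parameter $k_i\in I_i=[k_0,k_0+1]$,
and replace the domain inside $B_i$ by $\e_i(z_0+U_{k_i})$.
By (\ref{6.2-1}), for any choice of the parameters the resulting domain $\Omega$ is Lipschitz, and its boundary is smooth except at $0$.

Fix a large $i$ and all parameters other than $k=k_i$. Let $\omega_j(k)^2$, with $\omega_j>0$, be the ordered Dirichlet eigenvalues of $\LL_1$ in $D_k=\e_i^{-1}\Omega-z_0$.
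By (\ref{6.2-2}) and the spectral theorem,
\begin{equation}\label{6.3-1}
\min_j|\omega_j(k)-k|\le\delta:=Ck_0^{-J}\quad\text{ for every }k\in I_i.
\end{equation}
Let $\chi\in C_0^\infty(-2R,2R)$ be equal to $1$ on $[-R,R]$. The domain $D_k$ is the image of $D_{k_0}$ under
$$
y\mapsto y+\chi(y_d)\,(\psi_k-\psi_{k_0})(y')\,e.
$$
By (\ref{6.2-1}) and the mini-max principle, $\log\omega_j$ is Lipschitz in $k$ with constant $C/k_0$.
Let $\mathcal J$ be the set of $j$ such that $|\omega_j(k)-k|\le1$ for some $k\in I_i$.
For $j\in\mathcal J$ we then have $k_0/2\le\omega_j\le2k_0$ on $I_i$, and $|\omega_j'|\le C_2$ a.e.
Comparison with the Laplacian in a cube containing $D_k$ gives $\#\mathcal J\le C(k_0/\e_i)^d$. By the choice of $J$,
\begin{equation}\label{6.3-2}
\delta\cdot\#\mathcal J\to0\quad\text{ as }i\to\infty.
\end{equation}
All constants here are independent of $i$ and of the other parameters.

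Let $G$ be the set of $k\in I_i$ such that $\omega_j'(k)$ exists and is at least $1/2$ for some $j\in\mathcal J$. We claim that
\begin{equation}\label{6.3-3}
|G|\ge1/(4C_2)\quad\text{ for large }i.
\end{equation}
Put $q(k)=\frac12(k-k_0)+C_2|G\cap[k_0,k]|$. Then $\omega_j-q$ is nonincreasing for each $j\in\mathcal J$.
If (\ref{6.3-3}) fails, the continuous function $k-q(k)$ starts at $k_0$ and ends above $k_0+1/4$.
For integers $0\le l\le1/(12\delta)$, let $t_l$ be the first point at which it equals $k_0+3\delta l$. These points increase with $l$.
By (\ref{6.3-1}) there is $j_l\in\mathcal J$ such that
$$
|(\omega_{j_l}-q)(t_l)-k_0-3\delta l|\le\delta.
$$
Since each $\omega_j-q$ is nonincreasing, the indices $j_l$ are distinct. Thus $\#\mathcal J\ge1/(12\delta)$, contrary to (\ref{6.3-2}). This proves (\ref{6.3-3}).

Next we use Hadamard's formula \cite{Henry}. If $\omega_j$ is differentiable at $k$, then there is a real normalized eigenfunction $\phi$, with eigenvalue $\omega_j(k)^2$, such that
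$$
\frac d{dk}\,\omega_j^2=-\int_{\partial D_k}V\,A\nabla\phi\cdot\nabla\phi\,d\sigma,
$$
where $V$ is the outward normal velocity of the boundary. The formula applies because the deformation is supported where $\partial D_k$ is smooth.
By (\ref{6.2-1}), $|V|\le C/k_0$. Consequently, if
\begin{equation}\label{6.3-4}
k_0/2\le\omega_j\le2k_0\quad\text{ and }\quad\partial\omega_j/\partial k_i\ge1/2\quad\text{ for some }j,
\end{equation}
then $\int_{\partial D_k}|\nabla\phi|^2\,d\sigma\ge c\,\omega_j^2$.
In this case $\phi_i(x)=\e_i^{-d/2}\phi(x/\e_i-z_0)$ is a normalized eigenfunction of $\LL_{\e_i}$ in $\Omega$,
with eigenvalue $\lambda_i=\e_i^{-2}\omega_j^2\approx\e_i^{-2-\alpha}$, and
$$
\int_{\partial\Omega}|\nabla\phi_i|^2\,d\sigma=\e_i^{-3}\int_{\partial D_k}|\nabla\phi|^2\,d\sigma\ge c\,\e_i^{-1}\lambda_i.
$$

Finally, give $\prod_iI_i$ the product of the Lebesgue measures, which is a probability measure.
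The eigenvalues depend continuously on the sequence of parameters, so (\ref{6.3-4}) defines a measurable set for each $i$.
By (\ref{6.3-3}) and Fubini's theorem, its measure is at least $1/(4C_2)$ for all large $i$.
Hence some sequence of parameters belongs to infinitely many of these sets. The corresponding domain $\Omega$ has the required properties.
\end{proof}

\end{document}
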